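# Logarithmic corrections to the entropy of ultracold de Sitter black holes from an exact one-loop determinant

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Reissner–Nordström de Sitter black hole has three extremal limits. In the cold and Nariai limits, graviton tensor modes are known to correct the entropy by $\frac32\log T$. The ultracold limit, in which three horizons merge, has remained open. We evaluate the one-loop determinant of the spherically symmetric sector in closed form, for every charge and temperature and without a near-horizon expansion. The calculation includes the tensor modes, the size of the sphere, the conformal factor and the ghosts at all Matsubara frequencies. We recover $\frac32\log T$ in the cold and Nariai limits and find $\frac54\log T$ in the ultracold limit at fixed charge. The same formula gives the crossover between these regimes, the corresponding Hartle–Hawking prefactor, and the coefficient for a horizon of any degeneracy. We also compute the ultracold contributions of the gauge and rotational modes.

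## 1 Introduction

The Bekenstein–Hawking entropy of a near-extremal black hole receives a quantum correction that grows as the temperature is lowered. The extremal throat supports an infinite tower of tensor zero modes. A small temperature lifts their eigenvalues, and the regularized product adds $\frac32\log T$ to the entropy [1–3].

With a positive cosmological constant, a charged black hole has three horizons and three extremal limits, called cold, Nariai and ultracold [4,5]. Maulik, Mitra, Mukherjee and Ray [6] obtained $\frac32\log T$ in the first two. Blacker, Castro, Sybesma and Toldo [7] treated the same limits and included the vector and gauge modes. The tensor result has since been extended to large classes of rotating black holes [8,9] and to higher-curvature theories [10]. The modes have also been followed numerically into the full Reissner–Nordström geometry [11]. These results concern a double zero of the blackening factor. The triple zero is left unresolved in [6–8].

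Two other works address quantum effects near the ultracold point. Chen, Stanford, Tang and Yang [12] studied the closed $S^2\times S^2$ saddle at one loop. That saddle is fixed by the charge and has no independent temperature. Mariani, Mertens, Papalini and Tappeiner [13] proposed a non-perturbative quantization of the throat modelled on sine dilaton gravity. Our subject is the one-loop thermal partition function considered in [6,7].

We avoid perturbation theory about an extremal throat by computing the determinant at arbitrary temperature. Up to local counterterms, the spherically symmetric sector contributes

$$
\mathcal Z=T\sqrt{|C_B|/2}\,,\tag{1.1}
$$

where $C_B$ is the heat capacity at fixed charge and fixed boundary radius. Near the ultracold point, for the cosmological horizon, this becomes

$$
\mathcal Z\simeq\frac{\hat T^{3/2}}{16\sqrt\pi\,\big(1-Q^2/Q_{\rm uc}^2+\hat T\big)^{1/4}}\,,\qquad \hat T=8\pi r_{\rm uc}T .\tag{1.2}
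$$

The coefficient of $\log T$ is therefore $3/2$ for $Q<Q_{\rm uc}$ and $5/4$ for $Q=Q_{\rm uc}$.

The form of (1.1) is familiar from thermal fluctuation theory and from reduced actions [14,15], where the measure on the energy is an input. Integrals over the energy also describe deformations of Jackiw–Teitelboim (JT) gravity by defects [16] and JT gravity at finite cutoff [17]. An extension to general dilaton potentials was proposed in [18]. Here we derive (1.1) from the covariant determinants for an arbitrary potential, which is what the ultracold problem requires. We use the decomposition of the metric employed for JT gravity in [19]; see [20] for another one-loop treatment of constant-curvature disks. To our knowledge, the general determinant, the coefficient $5/4$ and the crossover (1.2) are new.

We compute the modulus of the determinant and not its phase. As in [6–9], the massive multipoles are not part of the calculation. We return to them in section 6.

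Section 2 reviews the black hole and its reduction to two dimensions. Section 3 specifies the near-extremal saddles, and section 4 solves the fluctuation problem. In section 5 we regularize the determinants and extract the logarithms. Appendix A derives the partial-wave formula that we use, and appendix B treats the vector modes.

## 2 Reissner–Nordström dS$_4$ black holes

We set $G_N=1$ and $\Lambda=3/\ell^2$. The blackening factor is

$$
f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{r^2}{\ell^2}.\tag{2.1}
$$

A general spherically symmetric metric can be written as

$$
ds^2=r^{-1}g_{ab}\,dx^adx^b+r^2d\Omega_2^2,\qquad \Phi=r^2/2 .\tag{2.2}
$$

At fixed charge the two-dimensional Maxwell field can be integrated out exactly [1]. The Euclidean Einstein–Maxwell action then reduces to

$$
I=-\frac12\int\!\sqrt g\,\big(\Phi R+U(\Phi)\big)-\oint\Phi K,\qquad U=\frac1r\Big(1-\frac{3r^2}{\ell^2}-\frac{Q^2}{r^2}\Big).\tag{2.3}
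$$

We fix $\Phi=\Phi_B$ and the induced metric on a boundary of length $L$, which we call the wall. The variation of the action is

$$
\delta I=-\frac12\int\!\sqrt g\,\Big[E_\Phi\,\delta\Phi+\big(E^{ab}+\tfrac12Eg^{ab}\big)\delta g_{ab}\Big],
$$

$$
E_\Phi=R+U',\qquad E=U-\Box\Phi,\qquad E_{ab}=\nabla_a\nabla_b\Phi-\tfrac12g_{ab}\Box\Phi .\tag{2.4}
$$

These expressions obey the identity

$$
2\nabla^aE_{ab}=E_\Phi\nabla_b\Phi-\nabla_bE .\tag{2.5}
$$

For any smooth $U$, the disk solution with horizon value $\Phi_h$ is

$$
g=A\,d\tau^2+\frac{d\Phi^2}{A},\qquad A=\int_{\Phi_h}^{\Phi}U\,d\Phi,\qquad \kappa=\frac{U(\Phi_h)}2,\qquad T=\frac1\beta=\frac{|\kappa|}{2\pi}.\tag{2.6}
$$

We require $\kappa\ne0$, and $A>0$ everywhere on the disk except at its centre. For the potential (2.3), $A=rf$ and $\kappa=f'(r_h)/2$. Thus $\kappa$ is negative at a cosmological horizon.

Define $\theta=|\kappa|\tau$ and $dx=\kappa\,d\Phi/A$, with the horizon at $x=-\infty$ and the wall at $x=0$. Then $z=e^{x+i\theta}$ covers the unit disk, and

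$$
g=b^2(dx^2+d\theta^2),\qquad b=\frac{\sqrt A}{|\kappa|}.
$$

Writing a dot for $\partial_x$, we have

$$
\dot\Phi=\kappa b^2,\qquad u\equiv\frac{\dot b}{b}=\frac{U}{2\kappa},\qquad \dot u=\frac12b^2U' .\tag{2.7}
$$

We also write $b=e^{x+\omega}$. The function $\omega$ is smooth on the disk, with central value $\omega_0$, and $\dot\omega=u-1$. A subscript $B$ denotes a value at the wall.

The on-shell action is

$$
I=-2\pi\Phi_h-\operatorname{sgn}(\kappa)\,L\sqrt{A_B}\,,\qquad L=2\pi b_B .\tag{2.8}
$$

The classical entropy is $2\pi\Phi_h=\pi r_h^2$, and the temperature at the wall is proportional to $1/b_B$. The heat capacity at fixed $Q$ and $\Phi_B$ is therefore given by

$$
\frac{2\pi}{C_B}=-\frac{\partial\log b_B}{\partial\Phi_h}=\frac{U'(\Phi_h)}{2\kappa}+\frac{\kappa}{A_B}.\tag{2.9}
$$

## 3 Near-extremal geometries of the RN-dS$_4$ black hole

The ultracold point has $r_{\rm uc}^2=\ell^2/6$, $Q_{\rm uc}^2=r_{\rm uc}^2/2$ and $M_{\rm uc}=2r_{\rm uc}/3$. We measure distances from it by

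$$
s=\frac{r^2}{r_{\rm uc}^2}-1,\qquad \epsilon^2=1-\frac{Q^2}{Q_{\rm uc}^2},\qquad \hat T=8\pi r_{\rm uc}T .
$$

In these variables the potential and the temperature are exactly

$$
U=\frac{r_{\rm uc}^2}{2r^3}(\epsilon^2-s^2),\qquad U'=-\frac{2s}{r^3}-\frac{3U}{r^2},\qquad \hat T=\frac{|\epsilon^2-s_h^2|}{(1+s_h)^{3/2}} .\tag{3.1}
$$

### 3.1 Cold black hole

Here $\epsilon>0$ is fixed and $s_h\to-\epsilon$. The extremal radius $r_0$ obeys $\epsilon=1-6r_0^2/\ell^2$. The disk extends from the outer horizon to a fixed wall in the static patch.

### 3.2 Nariai black hole

Now $s_h\to+\epsilon$, and the extremal radius $r_{\rm n}$ obeys $\epsilon=6r_{\rm n}^2/\ell^2-1$. Following the contour of [21], we place the wall beyond the cosmological horizon. There $f<0$, so $g$ is negative definite. Replacing $g$ by $-g$ turns (2.3) into the same action with $U\to-U$, on a Riemannian disk with $A=r|f|$. We call this the Milne disk. A formula valid for every $U$ applies to it directly.

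### 3.3 Ultracold black hole

We consider two ways of heating the ultracold solution.

The first keeps $Q=Q_{\rm uc}$. Then $U\le0$, and there is a single horizon at

$$
s_h=\pm\hat T^{1/2}+O(\hat T).\tag{3.2}
$$

A fixed wall at $r_B<r_{\rm uc}$ bounds a static disk, and one at $r_B>r_{\rm uc}$ bounds a Milne disk. These values of $(M,Q)$ lie outside the "shark fin" of solutions with three horizons. Both disks are nevertheless smooth, because neither contains $r=0$. The static disk with $s_h>0$ has positive heat capacity.

The second is the path chosen in [6], which stays inside the shark fin. It keeps the outer horizon at $r_{\rm uc}$, so that

$$
s_h=0,\qquad \epsilon^2=\hat T .\tag{3.3}
$$

Each point of this path is treated at its own fixed charge. The wall must lie between the outer and cosmological horizons. We put it at the maximum of $A$, where

$$
s_B=\epsilon,\qquad u_B=0,\qquad A_B=\tfrac16r_{\rm uc}\epsilon^3\,\big(1+O(\epsilon)\big).\tag{3.4}
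$$

## 4 The fluctuation modes at finite temperature

In this section and in section 5.1, $U$ is arbitrary.

### 4.1 The one-loop path integral

We divide by diffeomorphisms that vanish at the wall. Every fluctuation has a unique decomposition

$$
\delta g=2\sigma g+q+\mathcal L_\xi g,\qquad \delta\Phi=\chi+\mathcal L_\xi\Phi,\qquad \xi|_B=0,\tag{4.1}
$$

with $q$ transverse and traceless. For the $L^2$ measure of $g$, the Jacobian is $(\det\mathcal G)^{1/2}$. The ghost operator

$$
\mathcal G=-\Box-\tfrac12R=-\Box+\tfrac12U'
$$

acts on vectors with Dirichlet conditions. The boundary conditions on the remaining fields are

$$
\chi|_B=0,\qquad (2b^2\sigma+q_{\theta\theta})|_B=0 .\tag{4.2}
$$

On the background, $\nabla_a\nabla_b\Phi=\frac12Ug_{ab}$. Hence $q$ drops out of $\delta E_\Phi$ and $\delta E$. With $\Psi=(\sigma,\chi)$, linearizing (2.4) gives

$$
\begin{pmatrix}\tfrac12\delta E_\Phi\\ \delta E\end{pmatrix}=\mathcal D\Psi,\qquad
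\mathcal D=\begin{pmatrix}-\Box+U'&\tfrac12U''\\ 2U&-\Box+U'\end{pmatrix},\tag{4.3}
$$

$$
\delta E_{ab}=\nabla_{\langle a}\nabla_{b\rangle}\chi-2\nabla_{\langle a}\sigma\nabla_{b\rangle}\Phi-\tfrac12(\mathcal L_{\nabla\Phi}\,q)_{ab}.\tag{4.4}
$$

Angle brackets denote the symmetric traceless part. To obtain the last term we used that $\nabla_aq_{bc}$ is totally symmetric in two dimensions, and that $\mathcal L_{\nabla\Phi}q=\nabla^c\Phi\nabla_cq+Uq$. The operator (4.3) also appears in [12], on the sphere. The quadratic action is

$$
I_2=-\frac14\int\!\sqrt g\,\big[\chi\,\delta E_\Phi+2\sigma\,\delta E+q^{ab}\delta E_{ab}\big].\tag{4.5}
$$

Given $q$, let $\Psi_q$ solve $\mathcal D\Psi_q=0$ with the boundary values (4.2). Then $\Psi-\Psi_q$ obeys Dirichlet conditions. It has no cross term with $(q,\Psi_q)$, because the Hessian is symmetric and $\mathcal D\Psi_q=0$. By rotational symmetry, the action of $(q,\Psi_q)$ is diagonal in the frequency $n$, and we write it as $\frac18\sum_n\lambda_n\|q^{(n)}\|^2$. As we show next, there are two real tensor modes for each $n\ge2$. The one-loop factor is thus

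$$
|Z_1|=\frac{(\det\mathcal G)^{1/2}}{|\det\mathcal D|^{1/2}}\;\prod_{n\ge2}|\lambda_n|^{-1}.\tag{4.6}
$$

We define each of its three factors by zeta-function regularization. Modes of negative action are rotated as in [22], which affects only the phase.

### 4.2 Tensor modes

Transverse traceless tensors in two dimensions are real parts of holomorphic quadratic differentials. Those regular on the disk are spanned by the real and imaginary parts of

$$
q_n=z^{n-2}dz^2=z^n(dx+i\,d\theta)^2,\qquad n\ge2 .\tag{4.7}
$$

In AdS$_2$ one has $e^{2x}=(y-1)/(y+1)$, and (4.7) reduces to the zero modes used in [6]. By (2.7), $\nabla\Phi=\kappa\,\partial_x$ on every background. Therefore

$$
\mathcal L_{\nabla\Phi}\,q_n=n\kappa\,q_n .\tag{4.8}
$$

The tensor modes thus diagonalize the bulk operator on the full geometry, with eigenvalues exactly linear in $T$. In particular, they exist near the ultracold point. They do not satisfy (4.2) on their own, so we next find $\Psi_q$.

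### 4.3 Dilaton and conformal modes

For $n\ge0$ put $\Psi=z^n(\Sigma(x),X(x))$. By (2.7), the equation $\mathcal D\Psi=0$ reads

$$
\ddot X+2n\dot X=2\dot uX+4\kappa ub^2\Sigma,\qquad
\ddot\Sigma+2n\dot\Sigma=2\dot u\Sigma+\frac{X}{\kappa}\,\partial_x\frac{\dot u}{b^2}.\tag{4.9}
$$

One regular solution is generated by the conformal Killing vector $z^{n+1}\partial_z$:

$$
\Psi^{(1)}=\frac{z^n}{n+1}\,\big(n+u,\ \kappa b^2\big).\tag{4.10}
$$

For $n\ge1$ a second solution is

$$
\Psi^{(2)}=z^n\Big(\frac{\dot X}{2\kappa b^2},\ X\Big),\qquad \dot X=2(u-n)X+2(n-1).\tag{4.11}
$$

To verify it, differentiate the equation for $X$. This gives the first equation in (4.9), and also $\dot\Sigma+2n\Sigma=\dot uX/(\kappa b^2)$. The derivative of the latter relation is the second equation in (4.9). The regular choices of $X$ are

$$
X=e^{2(\omega-\omega_0)}\quad(n=1),\qquad
X=2(n-1)\,b^2e^{-2nx}\int_{-\infty}^x\frac{e^{2nx'}}{b(x')^2}\,dx'\quad(n\ge2).\tag{4.12}
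$$

Let $X_n=X(0)$ and $\eta=\exp\int_{-\infty}^0(u-1)\,dx$. Then $X_1=\eta^2$, and integration by parts gives

$$
X_n=1+\frac{u_B-1}{n}+O(n^{-2}).\tag{4.13}
$$

At the centre, $z^{-n}\Psi^{(1)}\to(1,0)$ and $z^{-n}\Psi^{(2)}\to(\text{const},1)$. The pair is therefore normalized to unit determinant. Its determinant at the wall, with the factors $e^{in\theta}$ removed, is

$$
D_n=\frac{(n+u)X-\frac12\dot X}{n+1}\bigg|_B=\frac{2nX_n-n+1}{n+1},\qquad n\ge1 .\tag{4.14}
$$

Negative frequencies give $D_{-n}=D_n$.

For $n=0$, the second solution is the derivative of the background $(\log b,\Phi)$ with respect to $\Phi_h$, at fixed $x$ and $\omega_0$. It tends to $(0,1)$ at the centre. Using (2.9), we find

$$
D_0=\frac{\partial(\log b,\Phi)}{\partial(x,\Phi_h)}\bigg|_B=-\kappa b_B^2\,\frac{\partial\log b_B}{\partial\Phi_h}\bigg|_{\Phi_B}=\frac{2\pi\kappa b_B^2}{C_B}.\tag{4.15}
$$

We assume that $C_B$ is finite, so that $D_0\ne0$.

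We can now determine $\lambda_n$ for $n\ge2$. The solution $\Psi^{(1)}$ is a diffeomorphism and has $\delta E_{ab}=0$. For $\Psi^{(2)}$, the identity (2.5) makes $\delta E_{ab}$ transverse, so it is a multiple of $q_n$. Evaluating (4.4) near the centre, where $\chi\simeq z^n$, fixes the multiple to be $n(n-1)$.

For $q=q_n$, the condition (4.2) is $\Psi_q|_B=e^{in\theta}\big(1/(2b_B^2),0\big)$. Write $\Psi_q=\alpha_1\Psi^{(1)}+\alpha_2\Psi^{(2)}$. Cramer's rule gives

$$
\alpha_2=-\frac{\kappa}{2(n+1)D_n}.
$$

The complete mode then has $\delta E_{ab}=-\frac12\lambda_n(q_n)_{ab}$, with

$$
\lambda_n=n\kappa-2n(n-1)\alpha_2=\frac{2n^2\kappa}{n+1}\,\frac{X_n}{D_n}.\tag{4.16}
$$

If $b\le b_B$ on the disk, then $X_n\ge(n-1)/n$ and $D_n>0$. Otherwise some $D_n$ with $n\geq2$ may vanish. Its zero then cancels the pole of $\lambda_n$ in (4.6), and the result below is understood by continuity.

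### 4.4 Ghosts

Take the unit-frame component $v=e^\omega\xi^z$, with angular dependence $e^{im\theta}$. Setting $a=u-1$, we have

$$
b^2\mathcal G=-\partial_x^2+(m+a)^2+\dot u=(-\partial_x-m-a)(\partial_x-m-a).\tag{4.17}
$$

The determinant of this one-component operator is $(\det\mathcal G)^{1/2}$. We need the solutions of $\mathcal Gv=0$ that behave as $e^{|m|x}$ at the centre. For $m\ge0$ the solution is $e^{mx+\omega-\omega_0}$. For $m=1-n<0$ it is $e^{(n-1)x+\omega_0-\omega}X$, with $X$ given by (4.12). Their values at the wall are

$$
G_m=\eta\quad(m\ge0),\qquad G_{1-n}=X_n/\eta\quad(n\ge2).\tag{4.18}
$$

## 5 Logarithmic correction to the extremal entropy

### 5.1 Regularization

Consider an invertible $k$-component Dirichlet operator

$$
\mathcal O=b^{-2}\big[-\partial_x^2+(-i\partial_\theta+a)^2\big]+V,
$$

where $a(x)\,d\theta$ and the matrix $V(x)$ are smooth on the disk. Let $d_m$ be the determinant at the wall of its regular zero-eigenvalue solutions, normalized as above. In appendix A we show that

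$$
\log\frac{|\det\mathcal O|}{\det(-\Box)^k}=\lim_{N\to\infty}\Bigg[\sum_{|m|\le N}\log|d_m|-k\!\int\! a^2dx-\int\! b^2\operatorname{tr}V\,\log\frac{2N}{b}\,dx\Bigg].\tag{5.1}
$$

Here $-\Box$ is the scalar Dirichlet Laplacian, and the integrals run over $x<0$. Define $J_N=\int\dot u\log(2N/b)\,dx$. Applying (5.1) to the two operators gives

$$
\log\frac{(\det\mathcal G)^{1/2}}{\det(-\Box)}=\lim_{N\to\infty}\Bigg[\log\eta+\sum_{n=2}^{N+1}\log X_n-\int(u-1)^2dx-J_N\Bigg],
$$

$$
\log\frac{|\det\mathcal D|^{1/2}}{\det(-\Box)}=\lim_{N\to\infty}\Bigg[\frac12\log|D_0|+2\log\eta+\sum_{n=2}^{N}\log|D_n|-2J_N\Bigg].
$$

An integration by parts shows that

$$
J_N=(u_B-1)\log\frac{2N}{b_B}+\int(u-1)^2dx+\log\eta .
$$

In the ratio of the two determinants, the scalar Laplacian, $\eta$ and the bulk integral all cancel. Since $X_{N+1}\to1$, we are left with

$$
\log\frac{(\det\mathcal G)^{1/2}}{|\det\mathcal D|^{1/2}}=-\frac12\log|D_0|+\lim_{N\to\infty}\Bigg[\sum_{n=2}^N\log\frac{X_n}{|D_n|}+(u_B-1)\log\frac{2N}{b_B}\Bigg].\tag{5.2}
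$$

For the tensor product, put $\rho_n=\log|\lambda_n/(2n\kappa)|$. Equations (4.13), (4.14) and (4.16) give

$$
\log\frac{X_n}{|D_n|}=\rho_n+\log\frac{n+1}{n},\qquad \rho_n=-\frac{u_B}{n}+O(n^{-2}).\tag{5.3}
$$

In terms of the Riemann zeta function, the spectral zeta function near $\nu=0$ is

$$
\sum_{n\ge2}|\lambda_n|^{-\nu}=|2\kappa|^{-\nu}\Big[\zeta(\nu)-1+\nu u_B\big(\zeta(1+\nu)-1\big)-\nu\sum_{n\ge2}\Big(\rho_n+\frac{u_B}n\Big)+O(\nu^2)\Big].
$$

Minus its derivative at $\nu=0$ is

$$
\log\prod_{n\ge2}|\lambda_n|=\Big(u_B-\frac32\Big)\log|2\kappa|+\frac12\log2\pi+\lim_{N\to\infty}\Bigg[\sum_{n=2}^N\rho_n+u_B\log N\Bigg].\tag{5.4}
$$

Now subtract (5.4) from (5.2). The $\rho_n$ cancel, and $\sum_{n=2}^N\log\frac{n+1}{n}=\log\frac{N+1}2$ removes the remaining dependence on $N$. The result is

$$
|Z_1|=\big(|\kappa|b_B\big)^{-u_B}\,\frac{|\kappa|^{3/2}\,b_B}{\sqrt{4\pi|D_0|}} .\tag{5.5}
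$$

At the wall, $|\kappa|b_B=|\nabla\Phi|$ and $\oint K=2\pi u_B$. Using (4.15) and (2.9), we arrive at our main result:

$$
\boxed{\;|Z_1|=e^{-\frac1{2\pi}\oint K\log|\nabla\Phi|}\;\mathcal Z,\qquad
\mathcal Z=T\sqrt{\frac{|C_B|}{2}}=\frac{2\pi\,T^{3/2}}{\big|U'(\Phi_h)+8\pi^2T^2/A_B\big|^{1/2}}\;}\tag{5.6}
$$

No expansion in the temperature has been made.

As a check, JT gravity has $U=2\Phi$, and (5.6) gives $\mathcal Z\propto L\Phi_B^{3/2}(L^2+4\pi^2)^{-5/4}$. The last factor agrees with the asymptotics of the finite-cutoff disk amplitude, which contains $I_2\big(\Phi_B\sqrt{L^2+4\pi^2}\big)/(L^2+4\pi^2)$ with $I_2$ the modified Bessel function [18].

The exponential in (5.6) is a local term on the wall. Changing the renormalization scale or the ultralocal measure adds further local terms, with coefficients smooth in $\Phi$. None of these can produce $\log T$. Indeed, on the background every local scalar is a smooth function of $\Phi$ and $A$, and the volume element is $d\tau\,d\Phi$. For a fixed wall, each local term therefore equals $\beta F(\Phi_h)$ with $F$ smooth. This behaves as

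$$
c_0\beta+O(1)\quad\text{(cold, Nariai)},\qquad (c_0+c_1s_h)\beta+O(1)\quad\text{(ultracold)}.\tag{5.7}
$$

The constant $c_0$ shifts the extremal energy. The constant $c_1$ renormalizes $Q_{\rm uc}$, since a change $\delta Q^2$ changes the action by $\pm\frac12\beta\,\delta Q^2(r_h^{-1}-r_B^{-1})$. From now on $Q_{\rm uc}$ denotes the renormalized critical charge, and we drop the local terms.

Substituting (3.1) into (5.6) gives a single formula for static and Milne disks:

$$
\mathcal Z=2\pi T^{3/2}\left|\frac{2s_h}{r_h^3}+\frac{3f'(r_h)}{r_h^2}-\frac{f'(r_h)^2}{2r_Bf(r_B)}\right|^{-1/2}.\tag{5.8}
$$

### 5.2 Cold and Nariai black holes

In both limits $|s_h|\to\epsilon>0$, while the other two terms in (5.8) vanish with $T$. With $r_*=r_0$ or $r_{\rm n}$,

$$
\log\mathcal Z=\frac32\log T+\frac12\log\frac{2\pi^2r_*^3}{|1-6r_*^2/\ell^2|}+O(T).\tag{5.9}
$$

This reproduces the coefficient found in [6,7], and shows that the rest of the spherically symmetric sector does not alter it. The constant diverges as $r_*\to r_{\rm uc}$, so the expansion is not uniform in the charge.

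### 5.3 Ultracold black hole

Consider the cosmological horizon with a fixed wall beyond it, or the inner horizon with a fixed wall inside it. In either case (3.1) gives $s_h^2=\epsilon^2+\hat T(1+s_h)^{3/2}$. For $\epsilon^2\ge0$, this implies $\hat T=O(s_h^2)$, so the first term in (5.8) dominates. We obtain

$$
\mathcal Z=\frac{\hat T^{3/2}}{16\sqrt\pi\,(\epsilon^2+\hat T)^{1/4}}\Big[1+O\big(\sqrt{\epsilon^2+\hat T}\big)\Big],\tag{5.10}
$$

uniformly in the ratio $\hat T/\epsilon^2$. The $T^{3/2}$ law holds only for $\hat T\ll\epsilon^2$.

At $Q=Q_{\rm uc}$, equation (5.8) gives $\mathcal Z\simeq\hat T^{5/4}/(16\sqrt\pi)$ for both signs in (3.2) and for a fixed wall on either side. The entropy $S=(1-L\partial_L)(-I+\log\mathcal Z)$ is then

$$
\boxed{\;S=\pi r_h^2+\frac54\log T+O(1),\qquad \pi r_h^2=\pi r_{\rm uc}^2\big(1\pm\hat T^{1/2}+O(\hat T)\big).\;}\tag{5.11}
$$

The path (3.3) inside the shark fin gives the same exponent. On this path $u_B=0$, so the exponential in (5.6) equals one. Moreover $U'(\Phi_h)=O(\epsilon^2)$, whereas (3.4) gives $8\pi^2T^2/A_B\simeq3\epsilon/(4r_{\rm uc}^3)$. Hence

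$$
|Z_1|=\frac{\hat T^{5/4}}{\sqrt{96\pi}}\,\big[1+O(\hat T^{1/2})\big].\tag{5.12}
$$

The origin of the new coefficient can be read from (5.5). The factor $|\kappa|^{3/2}$ is the same in all three limits. The static mode supplies $b_B/\sqrt{|D_0|}\propto|C_B/T|^{1/2}$. This tends to a constant at a double zero of $f$, but grows as $T^{-1/4}$ at a triple zero. A calculation restricted to tensor modes would miss it.

The range of validity follows from rescaling $s$ by $\hat T^{1/2}$ and $g$ by $\hat T^{-1/2}$, as is done with the charge in [12]. The non-topological part of the throat action is then proportional to $S_{\rm uc}\hat T^{1/2}$, where $S_{\rm uc}=\pi r_{\rm uc}^2$. The one-loop regime is thus $S_{\rm uc}^{-2}\ll\hat T\ll1$.

### 5.4 Hartle–Hawking wavefunction

With the prescription of [21], the late-time wavefunction on $S^1\times S^2$ is the continuation of the Milne disk amplitude to $T=\pm i/\beta_L$. Here $\beta_L$ is the period of the Killing coordinate on the spatial circle. The last term in (5.8) disappears as $r_B\to\infty$. Continuing (5.10), the one-loop prefactor for a long circle near the critical charge is

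$$
|\Psi_{\rm HH}^{\text{1-loop}}|\propto\beta_L^{-3/2}\Big[\epsilon^4+\big(8\pi r_{\rm uc}/\beta_L\big)^2\Big]^{-1/8}.\tag{5.13}
$$

It falls as $\beta_L^{-3/2}$ on the Nariai branch and as $\beta_L^{-5/4}$ at its ultracold endpoint.

### 5.5 Higher degeneracy and higher dimensions

If $A$ has a zero of order $p\ge2$ at extremality, then $T\propto|\Phi_h-\Phi_*|^{p-1}$ and $|U'(\Phi_h)|\propto T^{(p-2)/(p-1)}$. For a fixed wall, (5.6) gives

$$
\log\mathcal Z=\frac{2p-1}{2p-2}\,\log T+O(1).\tag{5.14}
$$

The charged de Sitter black hole in $D\ge4$ dimensions also reduces to an action of the form (2.3). In that case $2\pi\Phi$ is a quarter of the area of the sphere, and

$$
rU=(D-3)\Big(1-\frac{Q^2}{r^{2D-6}}\Big)-(D-1)\frac{r^2}{\ell^2}.
$$

This function has a strictly negative second derivative in $r$, so its zeros are at most double. The ultracold point therefore has $p=3$, and its spherically symmetric sector gives $\frac54\log T$ in every dimension.

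### 5.6 Gauge and vector modes

We return to four dimensions and to a static disk with a fixed wall.

The $U(1)$ modes add no factor at fixed charge, since they were integrated out in (2.3). At fixed electric potential, the one-loop factor also contains a Gaussian integral over $Q$. Regard (2.8) as a function of $(\Phi_h,Q)$ at fixed $L$. It is stationary in $\Phi_h$ on the saddle, where $\partial_{\Phi_h}^2I=4\pi^2/C_B$. Thus $\mathcal Z\propto T|\partial^2_{\Phi_h}I|^{-1/2}$, and the integral over $Q$ turns this into $T|\det\partial_i\partial_jI|^{-1/2}$. The Hessian is

$$
\partial_i\partial_jI=-\operatorname{sgn}(\kappa)\,\frac\beta2\Big(\partial_i\partial_jA_B-\frac{\partial_iA_B\,\partial_jA_B}{2A_B}\Big).
$$

At the ultracold point, $\partial_{\Phi_h}A_B$ and $\partial^2_{\Phi_h}A_B$ vanish, while $\partial_{\Phi_h}\partial_QA_B=2Q/r_h^3$. The determinant is asymptotic to $-\beta^2/(2r_{\rm uc}^4)$, and

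$$
\mathcal Z_{\text{fixed potential}}\propto T^2 .\tag{5.15}
$$

This provides a second check. Flat dilaton gravity with a fluctuating $U(1)$ field, which describes the ultracold throat in [5], has a disk determinant proportional to $T^2$ [23].

The rotational vector modes mix with the photon. Appendix B integrates them out with this mixing included. Apart from the determinant of a massive field, they contribute $\frac32\log T+O(1)$ at zero angular velocity and no logarithm at zero angular momentum. The ultracold one-loop coefficients of $\log T$ from the tensor, scalar, gauge and rotational modes are therefore:

| | zero angular momentum | zero angular velocity |
|---|---|---|
| fixed charge | $5/4$ | $11/4$ |
| fixed potential | $2$ | $7/2$ |

As in [1], an entry with a fluctuating charge or angular momentum applies while those fluctuations exceed one quantum.

## 6 Conclusions and future directions

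We have computed the one-loop determinant of the spherically symmetric sector of the RN-dS$_4$ black hole at arbitrary temperature. The tensor modes can be written down on the full geometry, and the non-local part of their eigenvalues cancels against the scalar and ghost determinants. The result (5.6) contains the known cold and Nariai corrections. At the ultracold point it gives $\frac54\log T$, both at exactly critical charge and along the path of [6] inside the shark fin.

The massive multipoles remain to be treated in full. Evaluating the master potentials of [24] at the ultracold horizon gives

$$
m^2r_{\rm uc}^2=l(l+1)\pm\sqrt{2l(l+1)},
$$

where only the upper sign occurs for $l=1$. All these masses are positive, and the curvature of the two-dimensional throat tends to zero. Each term of their derivative expansion is local and has the form (5.7), so we expect no further logarithm. We have not proved a remainder estimate uniform in $l$.

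It would also be useful to determine the phase of the determinant and to reach the strongly coupled regime $\hat T\lesssim S_{\rm uc}^{-2}$, where one could compare with the proposal of [13]. Finally, the thermodynamic form of (5.6) suggests the coefficient $5/4$ for ultracold Kerr–de Sitter black holes. Our derivation uses spherical symmetry and does not cover them.

## Appendix A. Zeta determinants from partial waves

We derive (5.1). For a flat metric and $a=0$, the subtraction reduces to the two-dimensional one of Dunne and Kirsten [25].

Vary $a$ and $V$ at fixed metric. The variation of $\log\det\mathcal O$ is the finite part at $\nu=0$ of

$$
\operatorname{Tr}\big(\delta\mathcal O\,\mathcal O^{-1-\nu}\big)=\sum_m t_m(\nu),\qquad \delta\mathcal O=\delta V+\frac{2(m+a)}{b^2}\,\delta a ,
$$

where $t_m$ is the trace in the $m$-th partial wave. The Gelfand–Yaglom theorem gives $t_m(0)=\delta\log d_m$ [25]. Only the large-$|m|$ tail needs analytic continuation.

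At large $|m|$, the leading WKB term in the diagonal kernel of $\mathcal O^{-1-\nu}$, with respect to $dx$, is

$$
\int\frac{dp}{2\pi}\Big[\frac{p^2+(m+a)^2}{b^2}\Big]^{-1-\nu}=c(\nu)\,\frac{b^{2+2\nu}}{|m+a|^{1+2\nu}},
$$

$$
2c(\nu)=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+1)}=1-2\nu\log2+O(\nu^2).
$$

The expansion is uniform towards the centre, where $u-1$, $a$ and $b^2V$ decay as $e^{2x}$ with all their derivatives. Corrections to the trace, including reflection at the wall, are suppressed by powers of $1/|m|$. The first correction to the kernel is even in $m$, so its product with the odd factor $2m\,\delta a$ cancels between $m$ and $-m$. Consequently, for $\nu$ near zero,

$$
t_m+t_{-m}=\frac{2c(\nu)}{m^{1+2\nu}}\int b^{2\nu}\big(b^2\operatorname{tr}\delta V-4k\nu\,a\,\delta a\big)\,dx+O(m^{-2-2\nu}).\tag{A.1}
$$

The remainder is summable at $\nu=0$. The explicit term is summed using $\zeta(1+2\nu)=\frac1{2\nu}+\gamma_E+O(\nu)$. Its finite part is

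$$
\int b^2\operatorname{tr}\delta V\,\Big(\gamma_E+\log\frac b2\Big)dx-2k\int a\,\delta a\,dx .
$$

If instead we set $\nu=0$ and cut the sum off at $N$, the same term gives $(\log N+\gamma_E)\int b^2\operatorname{tr}\delta V\,dx+o(1)$. Taking the difference,

$$
\delta\log\det\mathcal O=\lim_{N\to\infty}\delta\Bigg[\sum_{|m|\le N}\log d_m-k\!\int\! a^2dx-\int\! b^2\operatorname{tr}V\log\frac{2N}b\,dx\Bigg].\tag{A.2}
$$

Now scale $(a,V)$ by a complex parameter running from $0$ to $1$, avoiding the discrete values at which $\mathcal O$ is not invertible. At the starting point, $\mathcal O=-\Box$ and every $d_m=1$. Integrating (A.2) along this path and taking real parts gives (5.1).

## Appendix B. Vector modes

At quadratic order, the three $SO(3)$ generators contribute independently and equally. Let $\hat g=f\,d\tau^2+dr^2/f$. For one generator, take

$$
ds^2=\hat g+r^2\big[d\vartheta^2+\sin^2\!\vartheta\,(d\varphi+\mathcal B)^2\big],\qquad \mathcal A=\bar{\mathcal A}+\psi\sin^2\!\vartheta\,(d\varphi+\mathcal B).
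$$

Here $\mathcal B$ is a one-form on the disk with $d\mathcal B=H\,\mathrm{vol}_{\hat g}$, and $\psi$ vanishes at the wall. The Ricci scalar changes by $-\frac12r^2\sin^2\!\vartheta\,H^2$, and

$$
F^2=2\Big(\frac{iQ}{r^2}+\psi H\sin^2\!\vartheta\Big)^2+\frac{2\sin^2\!\vartheta}{r^2}(\hat\nabla\psi)^2+\frac{8\cos^2\!\vartheta}{r^4}\psi^2 .
$$

Integrating over the sphere gives the quadratic action

$$
I_{\rm vec}=\frac13\int\!\sqrt{\hat g}\,\Big[(\hat\nabla\psi)^2+\frac{2\psi^2}{r^2}+\frac{r^4}4H^2+2iQ\psi H\Big].\tag{B.1}
$$

As usual in two-dimensional gauge theory [1,26], the integral over $\mathcal B$ modulo gauge transformations becomes an integral over $H$. Zero angular velocity imposes $\int\!\sqrt{\hat g}\,H=0$. We enforce this by adding $ij\int\!\sqrt{\hat g}\,H$ to the action, where the multiplier $j$ is the angular momentum. The integral over $H$ is then ultralocal and leaves

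$$
\frac13\int\!\sqrt{\hat g}\,\Big[(\hat\nabla\psi)^2+\frac{2\psi^2}{r^2}+\frac{(3j+2Q\psi)^2}{r^4}\Big].\tag{B.2}
$$

This functional is strictly convex in $\psi$. Its minimizer is static and proportional to $j$, so its minimum has the form $j^2/(2\mathcal IT)$. Integrating over $\psi$ and $j$ for all three generators gives

$$
Z_{\rm vec}\propto(\mathcal IT)^{3/2}\,\det\Big(-\hat\Box+\frac2{r^2}+\frac{4Q^2}{r^4}\Big)^{-3/2}.\tag{B.3}
$$

The trial function $\psi=0$ bounds the minimum from above. Dropping the gradient term and minimizing pointwise bounds it from below. Thus

$$
3\int\frac{dr}{r^2(r^2+2Q^2)}\;\le\;\frac1{2\mathcal I}\;\le\;3\int\frac{dr}{r^4},\tag{B.4}
$$

where the integrals cover the interval between the horizon and the wall. For a fixed wall, both bounds have finite positive limits as $T\to0$, whatever the degeneracy of the horizon. The first factor in (B.3) therefore contributes $\frac32\log T+O(1)$. At zero angular momentum one sets $j=0$, and this factor is absent.
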